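# A short proof of the crossed product description of operators of finite dynamical propagation

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Laat, Vigolo and Winkel proved that the operators of finite dynamical propagation of a non-singular action $\Gamma\curvearrowright X$ form the image of $L^\infty X\rtimes_{\rm alg}\Gamma$, and that this representation is faithful for essentially free actions. We prove surjectivity with one explicit finite decomposition and one weak limit, and injectivity with a Vandermonde determinant. The same decomposition gives short proofs of their theorems on Roe algebras of warped spaces and warped cones. For warped cones it removes the hypotheses of bounded geometry and operator norm localization.

## 1. Introduction

Let a countable group $\Gamma$ act non-singularly on a standard Borel space $X$ with a $\sigma$-finite measure $\mu$. Write $M_f$ for multiplication by $f\in L^\infty X$ on $L^2X$, and $\chi_A$ for the projection onto $L^2A$. Put $(s\cdot f)(x)=f(s^{-1}x)$. The Koopman representation
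$$\pi(s)\xi=\Big(\frac{ds_*\mu}{d\mu}\Big)^{1/2}\,(s\cdot\xi)$$
is unitary and satisfies
$$\pi(s)M_f=M_{s\cdot f}\,\pi(s),\qquad \pi(s)L^2A=L^2(sA).$$

An operator $T\in B(L^2X)$ is *supported on* $S\subseteq\Gamma$ if $TL^2A\subseteq L^2(SA)$ for every measurable $A$. The operators supported on finite sets are said to have *finite dynamical propagation* [LVZ], and the set of them is denoted $\mathbb C_{\rm fp}[\Gamma\curvearrowright X]$. The two relations above give a $*$-homomorphism
$$\Phi\colon L^\infty X\rtimes_{\rm alg}\Gamma\to\mathbb C_{\rm fp}[\Gamma\curvearrowright X],\qquad \sum_s(f_s,s)\mapsto\sum_sM_{f_s}\pi(s).$$

The following is the main theorem of [LVW] (Theorem A there), with a bound on the coefficients added.

**Theorem 1.**

1. *$\Phi$ is surjective. More precisely, if $T$ is supported on a finite set $S$, then $T=\sum_{s\in S}M_{f_s}\pi(s)$ with $\|f_s\|_\infty\le\|T\|$.*
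2. *If the action is essentially free, then $\Phi$ is a $*$-isomorphism.*

### Previous work

I know of two earlier routes to surjectivity.

The proof in [LVW, §3] reduces to a probability measure and takes an ultralimit over countable partitions to define a set function. It shows that this is a complex measure and takes its Radon–Nikodym derivative $f$. A second argument with partitions and simple functions shows that $T-M_f$ is supported on $S\setminus\{e\}$, and induction on $|S|$ finishes the proof. Injectivity is proved separately, using a measurable covering lemma.

Surjectivity can also be deduced from work of Eleftherakis and Todorov [ET, Corollary 3.4 and the examples following Corollary 3.5]. They show that the sum of a reflexive masa-bimodule and a weak\* closed ternary masa-bimodule is reflexive. By induction $\sum_{s\in S}\pi(s)L^\infty X$ is reflexive, and its reflexive hull consists of the operators supported on $S$. Their argument extracts one summand as a weak\* cluster point of block compressions, and proves that the remainder lies in the reflexive hull of the sum of the other bimodules.

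Both routes thus remove one group element at a time, and both must control the support of the remainder.

The other two theorems of [LVW], Theorems D and G, concern warped spaces and warped cones. Earlier related results are in [HW] for discrete spaces and in [W, Lemma 11.8] for cones.

### What is new

* **Surjectivity.** We split $T$ into all $|S|$ pieces at once. The splitting is exact for every finite partition, so there is no remainder, no support-reduction step and no induction. We use only weak operator compactness of balls and the fact that $L^\infty X$ is maximal abelian.
* **Injectivity.** A Vandermonde determinant replaces the covering argument.
* **Warped spaces.** Theorem 2 below is Theorem D of [LVW]. Its proof needs neither the graph colouring nor the induction on the radius used there.
* **Warped cones.** Theorem 3 below is Theorem G of [LVW] without bounded geometry and without operator norm localization. The last remark of [LVW] notes that localization can be avoided for the algebraic assertion, using bounded geometry, but that their proof of the $C^*$-algebraic assertion relies on it.

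The ingredients have precedents. Weak limits of block diagonal operators go back to von Neumann and are used in [ET]. Translates are made disjoint, at one fixed scale, in the treatment of warped spaces in [LVW, §5]. The Vandermonde argument is modelled on the classical proof of linear independence of characters. The new observation for Theorem 1 is that making the translates disjoint *before* taking the limit leaves nothing to prove about supports afterwards.

No result of the cited papers is used below.

## 2. Proof of Theorem 1

By $\sigma$-finiteness we may fix a strictly positive $w\in L^2X$. We recall a textbook fact, with its proof.

**Fact.** *A bounded operator $D$ that commutes with every $\chi_B$ equals $M_g$ for some $g$ with $\|g\|_\infty\le\|D\|$.*

Indeed, put $g=(Dw)/w$. Then $D\chi_Bw=g\chi_Bw$, so $\int_B|g|^2w^2\le\|D\|^2\int_Bw^2$ for all $B$. Hence $|g|\le\|D\|$ almost everywhere. The vectors $\chi_Bw$ span a dense subspace, so $D=M_g$.

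**Surjectivity.** Let $T$ be supported on $S=\{s_1,\dots,s_m\}$. For measurable $A$, partition $SA$ into the sets
$$C_i(A)=s_iA\setminus\bigcup_{j<i}s_jA\qquad(1\le i\le m).\tag{1}$$
For a finite measurable partition $\mathcal P$ of $X$, put
$$D_i^{\mathcal P}=\sum_{A\in\mathcal P}\pi(s_i)^*\,\chi_{C_i(A)}\,T\,\chi_A .$$
Since $C_i(A)\subseteq s_iA$, the summand indexed by $A$ maps $L^2A$ into itself. So $D_i^{\mathcal P}$ is block diagonal with respect to $\mathcal P$, and $\|D_i^{\mathcal P}\|\le\|T\|$. Moreover,
$$\sum_{i}\pi(s_i)D_i^{\mathcal P}=\sum_{A\in\mathcal P}\chi_{SA}T\chi_A=T.\tag{2}$$

Direct the partitions by refinement. Pass to a subnet along which each $D_i^{\mathcal P}$ converges in the weak operator topology, say to $D_i$, with $\|D_i\|\le\|T\|$. A projection $\chi_B$ commutes with $D_i^{\mathcal P}$ as soon as $\mathcal P$ refines $\{B,X\setminus B\}$, so it commutes with $D_i$. By the Fact, $D_i=M_{g_i}$ with $\|g_i\|_\infty\le\|T\|$. Taking the limit in (2) gives
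$$T=\sum_i\pi(s_i)M_{g_i}=\sum_iM_{s_i\cdot g_i}\,\pi(s_i).$$

**Injectivity.** Let the action be essentially free, and suppose $\sum_{i=1}^mM_{f_i}\pi(s_i)=0$ with the $s_i$ distinct. Choose an injective Borel function $h\colon X\to[0,1]$, for example $h=\sum_{n\ge1}3^{-n}1_{O_n}$ for Borel sets $O_n$ separating points. Applying the operator to $h^kw$ gives, for almost every $x$,
$$\sum_{i=1}^m h(s_i^{-1}x)^k\; f_i(x)\,(\pi(s_i)w)(x)=0\qquad(k=0,\dots,m-1).$$
By essential freeness, the $m$ numbers $h(s_i^{-1}x)$ are distinct for almost every $x$. Their Vandermonde matrix is then invertible, so $f_i(x)(\pi(s_i)w)(x)=0$ for each $i$. Since $\pi(s_i)w>0$ almost everywhere, every $f_i$ is zero. ∎

This completes the proof of the main theorem. The proof of surjectivity did not use that $X$ is standard.

## 3. Warped spaces

Let $(Y,d)$ be a proper metric space with a $\sigma$-finite Borel measure. Let $\Gamma$ act on it non-singularly by Lipschitz maps, with Koopman representation $\pi$, and fix a proper length function $\ell$ on $\Gamma$.

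The *warped metric* $\delta$ of Roe [R] is the largest metric with $\delta\le d$ and $\delta(y,sy)\le\ell(s)$. Equivalently, $\delta(y,x)$ is the infimum of the total costs of finite chains from $y$ to $x$, where each step is either

* a *move* $z\to z'$, of cost $d(z,z')$, or
* a *jump* $z\to sz$, of cost $\ell(s)$.

The costs of non-trivial jumps are bounded away from zero, so $d$ and $\delta$ induce the same topology.

Write $N_R(A)$ for the open $R$-neighbourhood of $A$ in the metric $d$. We state the usual definitions using indicator functions. An operator $T\in B(L^2Y)$ has *finite $d$-propagation* if, for some $R>0$, we have $TL^2A\subseteq L^2(N_R(A))$ for all Borel $A$. It is *locally compact* if $T\chi_K$ and $\chi_KT$ are compact for every compact $K$. The operators with both properties form the Roe $*$-algebra $\mathbb C[Y,d]$, with norm closure $C^*(Y,d)$. The same definitions apply to $\delta$. It is customary to assume that $L^2Y$ is an ample module, but we do not need this.

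Each $\pi(s)$ has finite $\delta$-propagation. Multiplying by it on either side preserves local compactness. Conjugating by it preserves finite $d$-propagation, because the action is Lipschitz. Hence $(D,s)\mapsto D\pi(s)$ defines a $*$-homomorphism
$$\Psi\colon\mathbb C[Y,d]\rtimes_{\rm alg}\Gamma\to\mathbb C[Y,\delta],$$
and likewise a $*$-homomorphism $C^*(Y,d)\rtimes_{\rm alg}\Gamma\to C^*(Y,\delta)$. Their images are denoted $\Gamma\cdot\mathbb C[Y,d]$ and $\Gamma\cdot C^*(Y,d)$. Since $\pi(s)$ normalizes the coefficient algebras, coefficients may be written on either side of it.

The space $(Y,d)$ has *bounded geometry* if there is $\rho>0$ such that, for each $t$, every ball of radius $t$ is covered by a number of $\rho$-balls depending only on $t$.

**Theorem 2.** *If $(Y,d)$ has bounded geometry, then*
$$\mathbb C[Y,\delta]=\Gamma\cdot\mathbb C[Y,d]\qquad\text{and}\qquad C^*(Y,\delta)=\overline{\Gamma\cdot C^*(Y,d)}.$$

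We need one geometric observation, essentially due to Roe [R]. It does not require bounded geometry.

**Lemma.** *If $T$ has finite $\delta$-propagation, there are a finite set $S\subseteq\Gamma$ and $R>0$ such that*
$$TL^2A\subseteq L^2\big(S\,N_R(A)\big)\quad\text{for all Borel }A.\tag{3}$$

*Proof.* Choose $r>0$ with $TL^2A\subseteq L^2\{x:\delta(x,A)<r\}$ for all $A$. Let $S=\{s:\ell(s)<r\}$, which is finite and symmetric. Let $L\ge1$ be a common Lipschitz constant for its elements, and put $R=Lr$.

Take a chain $y_0,\dots,y_n$ of cost less than $r$, with $y_0\in A$. Let $g_k$ be the product of the jumps among the first $k$ steps, with later jumps on the left. Then $g_k\in S$. The point $g_k^{-1}y_k$ does not change during a jump. During a move it is displaced by at most $L$ times the cost. So $d(y_0,g_n^{-1}y_n)<R$, and $y_n\in S\,N_R(A)$. ∎

*Proof of Theorem 2.* Let $T\in\mathbb C[Y,\delta]$, and take $S=\{s_1,\dots,s_m\}$ and $R$ as in (3).

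Choose a maximal set $Z\subseteq Y$ whose points have mutual distances greater than $2\rho$. A $\rho$-ball contains at most one point of $Z$, so balls of any fixed radius contain boundedly many. In particular, $Z$ is countable. The closed $2\rho$-balls about the points of $Z$ cover $Y$. Shrink them to a Borel partition $(A_z)_{z\in Z}$, and put $B_z=N_R(A_z)$. The sets $B_z$ have uniformly bounded diameters, each compact set meets only finitely many of them, and for some $n$ every point lies in at most $n$ of them.

With $C_i$ as in (1), put
$$D_i=\sum_{z\in Z}\pi(s_i)^*\,\chi_{C_i(B_z)}\,T\,\chi_{A_z}.$$
The term indexed by $z$ has range in $L^2B_z$. The pointwise Cauchy–Schwarz inequality therefore gives
$$\|D_i\xi\|^2\le n\sum_z\|T\chi_{A_z}\xi\|^2\le n\|T\|^2\|\xi\|^2 ,$$
and the same estimate on tails shows that the sum converges strongly. By (3),
$$\sum_i\pi(s_i)D_i=\sum_z\chi_{SB_z}T\chi_{A_z}=T.$$

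Each $D_i$ has finite $d$-propagation, since the sets $B_z\supseteq A_z$ have uniformly bounded diameters. It is locally compact, since every term is compact and, for compact $K$, only finitely many terms survive in $D_i\chi_K$ or $\chi_KD_i$. Thus $T\in\Gamma\cdot\mathbb C[Y,d]$, which proves the first equality. The second follows by taking closures. ∎

## 4. Warped cones

Let $(X,d_X)$ be a compact metric space of diameter at most $2$, with a $\sigma$-finite Borel measure $\mu$ and a non-singular Lipschitz action of $\Gamma$. The *open cone* is $Y=X\times[1,\infty)$, with the product of $\mu$ and Lebesgue measure and the proper metric
$$d\big((x,t),(x',t')\big)=\min(t,t')\,d_X(x,x')+|t-t'|.$$
The action $s(x,t)=(sx,t)$ is non-singular and Lipschitz, and $(Y,\delta)$ is the *warped cone*.

Let $\mathcal K$ denote the compact operators on $L^2Y$. They lie in both Roe $C^*$-algebras, because a compact operator is a norm limit of its compressions to compact subsets of $Y$.

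**Theorem 3.** *Suppose that the action on $X$ is free. Then $\Psi$ is surjective. It induces a $*$-isomorphism*
$$\frac{\mathbb C[Y,d]}{\mathcal K\cap\mathbb C[Y,d]}\rtimes_{\rm alg}\Gamma\;\cong\;\frac{\mathbb C[Y,\delta]}{\mathcal K\cap\mathbb C[Y,\delta]}$$
*and an injective $*$-homomorphism with dense image*
$$\big(C^*(Y,d)/\mathcal K\big)\rtimes_{\rm alg}\Gamma\longrightarrow C^*(Y,\delta)/\mathcal K .$$

*Proof.* **A formula for the coefficients.** Let $S\subseteq\Gamma$ be finite. By freeness, each point of $X$ is the centre of an open ball whose translates by the elements of $S$ are pairwise disjoint. Finitely many of the concentric balls of half the radius cover $X$. Shrinking these to a partition, we obtain a finite Borel partition $(U_j)$ of $X$, open sets $V_j$, and $\varepsilon>0$ such that, for each $j$:

* $V_j$ contains the $\varepsilon$-neighbourhood of $U_j$;
* the sets $sV_j$, $s\in S$, are pairwise disjoint.

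Write $\widehat U=U\times[1,\infty)$, and put $p_j=\chi_{\widehat U_j}$ and $q_j=\chi_{\widehat V_j}$. Then
$$q_j\,\pi(s)^*\pi(g)\,q_j=0\qquad\text{for distinct }s,g\in S.\tag{4}$$
Since $d_X\le2$, we have $t\,d_X(x,x')\le2\,d\big((x,t),(x',t')\big)$. So for every $R>0$, the compact set $K_R=X\times[1,1+2R/\varepsilon]$ satisfies
$$N_R\big(\widehat U_j\setminus K_R\big)\subseteq\widehat V_j.\tag{5}$$
For $s\in S$ and $T\in B(L^2Y)$, define
$$E_s(T)=\sum_jq_j\,\pi(s)^*\,T\,p_j.$$
The sum is finite, so $E_s$ preserves both compactness and local compactness.

**Surjectivity.** Let $T\in\mathbb C[Y,\delta]$, and take $S$ and $R$ as in (3). The operator $T\chi_{K_R}$ is compact, and its range is supported in the bounded set $S\,N_R(K_R)$. It therefore belongs to $\mathbb C[Y,d]$. Subtracting it preserves (3), so we may assume that $T\chi_{K_R}=0$.

Let $\xi\in L^2A$, where $A\subseteq\widehat U_j\setminus K_R$ is Borel. By (3) we can write
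$$T\xi=\sum_{g\in S}\pi(g)\eta_g,\qquad \eta_g\in L^2(N_R(A)).$$
By (5), $q_j\eta_g=\eta_g$, so (4) gives $E_s(T)\xi=\eta_s$. Both $T$ and $E_s(T)$ vanish on $L^2K_R$. By linearity, $T=\sum_{s\in S}\pi(s)E_s(T)$, and $E_s(T)L^2A\subseteq L^2(N_R(A))$ for every Borel $A\subseteq Y$. Hence $E_s(T)\in\mathbb C[Y,d]$, and $\Psi$ is surjective.

**Injectivity modulo $\mathcal K$.** Let $T=\sum_{g\in S}\pi(g)D_g$, where $S$ is any finite set and $D_g\in C^*(Y,d)$. Take $p_j$, $q_j$ and $E_s$ as above for this $S$.

We claim that $(1-q_j)Dp_j$ is compact for every $D\in C^*(Y,d)$. If $D\in\mathbb C[Y,d]$, then by (5) this operator equals $(1-q_j)D\chi_{K_R}p_j$ for large $R$, and so is compact. The general case follows by taking norm limits, since $p_j$ and $q_j$ do not depend on $R$.

The claim and (4) give, modulo $\mathcal K$,
$$E_s(T)\equiv\sum_{j,g}q_j\pi(s)^*\pi(g)\,q_jD_gp_j=\sum_jq_jD_sp_j\equiv\sum_jD_sp_j=D_s .$$
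So $T$ is compact if and only if every $D_s$ is compact. Conjugation by $\pi(s)$ preserves compactness, so the same holds with the coefficients written on the left.

Both maps in the theorem are therefore well defined and injective. Since $\Psi$ is surjective, the first is onto and the second has dense image. ∎

## References

[ET] G. K. Eleftherakis and I. G. Todorov, *Ranges of bimodule projections and reflexivity*, J. Funct. Anal. 262 (2012). Numbering follows arXiv:1108.4829.

[HW] L. Higginbotham and T. Weighill, *Coarse quotients by group actions and the maximal Roe algebra*, arXiv:1708.01199.

[LVW] T. de Laat, F. Vigolo and J. Winkel, *Dynamical propagation and Roe algebras of warped spaces*, arXiv:2308.07006.

[LVZ] K. Li, F. Vigolo and J. Zhang, *A Markovian and Roe-algebraic approach to asymptotic expansion in measure*, arXiv:2008.12572.

[R] J. Roe, *Warped cones and property A*, Geom. Topol. 9 (2005), 163–178.

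[W] J. Winkel, *Geometric property (T) for non-discrete spaces*, J. Funct. Anal. 281 (2021).
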